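\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nota}[theo]{Notation}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}^1}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}

\title[Hele-Shaw bubbles with kinetic undercooling]{Corner formation for contracting Hele-Shaw bubbles with kinetic undercooling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a bubble that contracts in a Hele-Shaw cell when the pressure on the interface is proportional to the normal speed. On the basis of asymptotics and numerics, Dallaston and McCue predicted that such bubbles form corners in finite time. We prove that the circle is the only bubble that can shrink to a point while its boundary remains of class $C^1$. The result holds for every positive undercooling coefficient and requires no smallness, convexity or symmetry. For small convex bubbles other than discs, we construct Lipschitz solutions that continue past the singular time, and we show that they have corners while their area is still positive. The proofs rest on a H\"older estimate for the speed that holds for interfaces of arbitrary shape, and on a two-sided differential inequality for the isoperimetric deficit.
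\end{abstract}

\maketitle

\section{Introduction}

The regularity of a Hele-Shaw interface depends strongly on the condition imposed on the pressure. If the pressure is constant on the interface, the contraction of a bubble is governed by the logarithmic potential of its initial shape. The bubble may break up, and when it disappears at a nondegenerate extremum of the potential it is asymptotically an ellipse \cite{EE91,EE11}. A common modification is \emph{kinetic undercooling}, in which the pressure on the interface is proportional to the normal speed. It appears in the selection of Saffman--Taylor fingers \cite{CK} and in models of electric streamers \cite{EMS}. Short-time existence for versions of this problem was proved in \cite{HR,Pro,PR}.

Kinetic undercooling was introduced as a regularization, but it removes the parabolic smoothing of the contracting flow. Dallaston and McCue \cite{DM13,DM14} studied the consequences for bubbles. In \cite{DM14} they derived a formal limit in which a small bubble moves with uniform normal speed. They also computed solutions of the full problem whose boundaries develop corners. We are not aware of a proof that a contracting bubble loses regularity in this way, for any initial shape. In this paper we show that only the circle can reach a point without doing so.

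Let the bubble occupy a closed set $K(t)\subset\Rr^2$ bounded by a Jordan curve $\Gamma(t)$. The fluid occupies $\Omega(t)=\Rr^2\setminus K(t)$, and $\nu$ denotes the unit normal pointing into the fluid. The pressure $u$ solves
\begin{equation}\label{robin}
\Delta u=0\ \text{ in }\Omega(t),\qquad u=c\,\p_\nu u\ \text{ on }\Gamma(t),\qquad u=\log|x|+O(1)\ \text{ as }|x|\to\infty,
\end{equation}
where $c>0$ is the undercooling coefficient. The interface moves into the bubble with normal speed
\begin{equation}\label{speed}
V=\p_\nu u=u/c .
\end{equation}
We write $A(t)$ for the area of the bubble and $L(t)$ for its perimeter. Since $\int_\Gamma V\,ds=2\pi$, we have $A(t)=A(0)-2\pi t$. Hence no solution lives beyond the extinction time $T_*=A(0)/2\pi$. Dilating the bubble by a factor $\lambda$ amounts to replacing $c$ by $c/\lambda$, so small bubbles correspond to large $c$.

Throughout the paper $\Gamma(0)$ is of class $C^2$. A \emph{$C^1$ solution} is a family of Jordan curves that is $C^1$ in space and time and satisfies \eqref{robin}--\eqref{speed}; see Definition \ref{def:sol}. In particular, its curvature is allowed to blow up. Our main result is the following.

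\begin{theo}\label{theo:main}
Let $c>0$ and let $\Gamma(t)$, $0\le t<T$, be a $C^1$ solution. If $\bigcap_{t<T}K(t)$ is a single point, then $\Gamma(0)$ is a circle.
\end{theo}

Thus, however close to a circle it starts, a noncircular bubble ceases to be a $C^1$ solution while its diameter is still positive. The second result restricts the way in which this can happen. The speed stays regular, and the bubble forms no inward corners and no narrow fjords.

\begin{theo}\label{theo:uniform}
There is an absolute constant $\gamma\in(0,\frac14]$ with the following property. For every $C^1$ solution there is a constant $C$, depending only on $\Gamma(0)$ and $c$, such that for all $t\in[0,T)$,
\begin{align}
&(y-x)\cdot\nu(x)\le C|y-x|^{1+\gamma/4}&&\text{for }x\in\Gamma(t),\ y\in K(t),\label{onesided}\\
&|\log V(x)-\log V(y)|\le C\,d_{\Gamma(t)}(x,y)^\gamma&&\text{for }x,y\in\Gamma(t),\label{holderV}
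\end{align}
and $L(t)\le C\diam K(t)$. Here $d_\Gamma$ is the distance along the curve.
\end{theo}

For small bubbles we can bound the time of the singularity and exhibit the corner. Let $R_*$ be the largest number such that every point of $\Gamma(0)$ lies on a closed disc of radius $R_*$ contained in $K(0)$. Set
\[
t_0=\frac{L(0)R_*-\pi R_*^2}{2\pi}.
\]
This is the first singular time of the motion with uniform speed $2\pi/L(t)$.

\begin{theo}\label{theo:corner}
Fix $\Gamma(0)$ and $t_1>t_0$. The following statements hold for all sufficiently large $c$.
\begin{itemize}
\item[(i)] Every $C^1$ solution has lifespan $T<t_1$.
\item[(ii)] Suppose that $K(0)$ is convex and is not a disc. Then $t_0<T_*$. If $t_1<T_*$, there is a Lipschitz function $h(\alpha,t)>0$ on $\Ss\times[0,t_1]$ such that, in suitable polar coordinates, the curves $\Gamma(t)=\{|x|=h(\alpha,t)\}$ start from $\Gamma(0)$ and satisfy
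\[
h_t=-\frac uc\sqrt{1+h_\alpha^2/h^2}\quad\text{a.e.}
\]
Here $u$ is the weak solution of \eqref{robin}. Each $\Gamma(t)$ has one-sided tangents at every point, and for some $t\le t_1$ the curve $\Gamma(t)$ has an outward corner.
\end{itemize}
\end{theo}

Two questions are not settled here. For general data, Theorem \ref{theo:main} does not decide between a corner, self-contact of the boundary, and collapse onto a slit at time $T_*$. We also do not prove uniqueness of the Lipschitz solution in Theorem \ref{theo:corner}.

\subsection{Difficulties and main ideas}
The linearized problem suggests the mechanism. On a circle of radius $R(t)$, the amplitude of the $n$-th Fourier mode is proportional to $(R+nc)^{n-1}$. When $c>0$ it has a nonzero limit as $R\to0$, so the perturbation eventually becomes as large as the bubble. At that stage the linearization is no longer valid. Moreover, the Robin problem is not monotone with respect to the domain, so the usual comparison with other solutions is unavailable.

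We argue backward from the point of extinction. The first step is to show that $V$ becomes nearly constant along the interface. This is not automatic, because the solution of a Robin problem can be very small inside a narrow fjord. We combine two implications. If $\log u$ has small oscillation at a scale $r$, then the bubble is almost convex at that scale. Conversely, outside a set that is almost convex at scale $r$, the function $\log u$ satisfies a H\"older estimate. A loop of this kind, between a H\"older continuous speed and one-sided regularity of a front, was used by Cardaliaguet, Ley and Monteillet \cite{CLM} for a model of polymer crystals.

In our problem both implications are scale invariant to leading order, so a small factor is needed to close the loop. It comes from Moser's logarithmic test function \cite{Mos} and the vanishing capacity of points in the plane. Together they bound the Dirichlet energy of $\log u$ on discs of radius $r$ by $C/\log(c/r)$. The constant does not depend on the shape of the bubble at larger scales.

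Once $V$ is nearly constant, a $C^1$ bubble that shrinks to a point must be asymptotically round. For round curves, a Rellich identity gives
\[
|D'|\le C\Big(\frac1{c^2}+\frac1{cL}\Big)D,\qquad D=L^2-4\pi A .
\]
The coefficient is integrable up to $T_*$. Therefore the isoperimetric deficit $D$ cannot tend to zero unless it vanishes identically. The inequality uses the first variation formula for the length, which fails at corners. We show that it holds for every $C^1$ solution.

\subsection{Organization of the paper}
Section \ref{sec:prelim} contains the definition of solutions and their basic properties. In Section \ref{sec:elliptic} we prove the H\"older estimate for the Robin problem, and in Section \ref{sec:uniform} we deduce Theorem \ref{theo:uniform}. The isoperimetric deficit is studied in Section \ref{sec:deficit}. Theorems \ref{theo:main} and \ref{theo:corner} are proved in Sections \ref{sec:main} and \ref{sec:corner}. The first variation of length for $C^1$ solutions is justified in Appendix \ref{app}.

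\section{Solutions and their basic properties}\label{sec:prelim}

\begin{nota}
We write $B(x,r)$ for open discs, $s$ for counterclockwise arclength, $\tau$ for the unit tangent, and $\theta$ for the polar angle of $\nu$. The mean speed is $\bar V=2\pi/L$, and $v=\log u$. The \emph{inner distance} $d(x,y)$ is the infimum of the lengths of paths from $x$ to $y$ in $\overline\Omega$. We write $d_t$ for the inner distance in $\overline{\Omega(t)}$.
\end{nota}

If $\Gamma$ is a Lipschitz Jordan curve, \eqref{robin} has a unique weak solution. It satisfies
\begin{equation}\label{weak}
\int_\Omega\na u\cdot\na\zeta\,dx+\frac1c\int_\Gamma u\zeta\,ds=0
\end{equation}
for all compactly supported $\zeta\in H^1(\Omega)$. We use the standard theory of conormal problems (see, for example, \cite{Lie}) in the following form. The solution $u$ is positive on $\overline\Omega$. It is locally H\"older continuous on $\overline\Omega$, with an exponent that depends only on the Lipschitz character of $\Gamma$. Every exponent below $1$ is allowed if $\Gamma$ is $C^1$. If $\Gamma$ is $C^{1,a}$ with $0<a<1$, then $u$ is $C^{1,a}$ up to the boundary.

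\begin{lemm}\label{lemm:largec}
Let $c\ge1$ and $\bar u=2\pi c/L$. Then $u-\bar u$ is bounded in a H\"older norm on $\Gamma$. The exponent and the bound depend only on the size and Lipschitz character of $\Gamma$. If $\Gamma$ is $C^2$, then $\|\na v\|_{L^\infty(\Omega)}\to0$ as $c\to\infty$.
\end{lemm}
\begin{proof}
The function $w=u-\bar u$ has mean zero on $\Gamma$ and satisfies $\p_\nu w=2\pi/L+w/c$. Let $\psi$ be smooth, zero near $K$, and equal to $\log|x|$ for large $|x|$. Integration by parts and Poincar\'e's inequality give
\[
\int_\Omega|\na(w-\psi)|^2+\frac1c\int_\Gamma w^2=\int_\Omega(w-\psi)\Delta\psi\le C\|\na(w-\psi)\|_{L^2}.
\]
Thus $w$ is bounded in $H^1_{\rm loc}(\overline\Omega)$ independently of $c$, and the H\"older bound follows. If $\Gamma$ is $C^2$, we obtain $|\na u|\le C$ and $u\ge\bar u-C$ in $\Omega$, which proves the last claim.
\end{proof}

\begin{defi}\label{def:sol}
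A \emph{$C^1$ solution} on $[0,T)$ is a family $\Gamma(t)=Z(\Ss,t)$, where $Z\in C^1(\Ss\times[0,T);\Rr^2)$, each $Z(\cdot,t)$ is an embedding, and $\p_tZ\cdot\nu=-u/c$. The tangential component of $\p_tZ$ is arbitrary.
\end{defi}

Since $V>0$, the sets $K(t)$ are strictly nested. By Peano's theorem, applied to the parameter on $\Ss$, every point of $\Gamma(t)$ lies on a \emph{normal trajectory}. This is a curve $X(t')\in\Gamma(t')$, $0\le t'<T$, with $X'=-V\nu$. We do not need it to be unique.

If a minimum or maximum of a compact family of $C^1$ functions of $t$ is differentiable at some time, its derivative equals that of any function attaining it. Hence, for fixed $z$, the following locally Lipschitz functions satisfy, for a.e.\ $t$,
\begin{equation}\label{distder}
\frac d{dt}\dist(z,\Gamma(t))=\begin{cases}V(y)&\text{if }z\in\Omega(t),\\-V(y)&\text{if }z\in\operatorname{int}K(t),\end{cases}
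\qquad\frac d{dt}\max_{x\in\Gamma(t)}|x-z|=-V(y').
\end{equation}
Here $y$ is a point of $\Gamma(t)$ nearest to $z$, and $y'$ is a farthest one.

The next proposition is proved in Appendix \ref{app}. We call a $C^1$ curve \emph{strictly star-shaped} if $(x-z)\cdot\nu(x)>0$ on it for some point $z$.

\begin{prop}\label{prop:length}
For a $C^1$ solution, $\Gamma(t)$ and $u(\cdot,t)$ are of class $C^{1,2/5}$, locally uniformly for $t\in(0,T)$. On any open time interval on which each $\Gamma(t)$ is strictly star-shaped, $L$ is locally Lipschitz and
\begin{equation}\label{firstvar}
L'(t)=-\int_{\Gamma(t)}V\,d\theta\quad\text{for a.e. }t .
\end{equation}
\end{prop}

The integral in \eqref{firstvar} is a Riemann--Stieltjes integral. It is well defined because $V$ is $C^1$ and $\theta$ is continuous along the curve.

\section{The Robin problem outside an almost convex set}\label{sec:elliptic}

In this section time plays no role, $\eta=1/100$, and all constants are absolute.

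\begin{defi}
Let $K$ be bounded by a $C^1$ Jordan curve $\Gamma$. We say that $K$ is \emph{almost convex at scale $r$} if
\begin{equation}\label{ac}
(y-x)\cdot\nu(x)\le\eta|y-x|\quad\text{for all }x\in\Gamma,\ y\in K\text{ with }|y-x|\le r .
\end{equation}
\end{defi}

Such a set may be arbitrarily thin. For this reason we measure the continuity of $u$ in the inner distance.

\begin{lemm}\label{lemm:geom}
Let $K$ be almost convex at scale $r$.
\begin{itemize}
\item[(a)] The part of $\Gamma$ in a closed disc of radius $\rho\le r/2$ has length at most $C\rho$.
\item[(b)] If $x\in\Gamma$ and $0<\delta\le r/2$, then $\dist(x+\delta\nu(x),K)\ge\delta/2$.
\item[(c)] Distinct points $a,b\in K$ with $|a-b|\le r/2$ are joined by a path in $K\cap B(a,2|a-b|)$.
\end{itemize}
\end{lemm}
\begin{proof}
(a) Fix a unit vector $e$ and consider the points of $\Gamma$ in the disc at which $|\nu-e|\le1/10$. By \eqref{ac}, any two of them satisfy $|(y-x)\cdot e|\le(\eta+\frac1{10})|y-x|$. They therefore lie on a graph with Lipschitz constant $1$. A bounded number of directions $e$ covers all cases.

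(b) Let $y\in K$. If $|y-x|\le r$, then \eqref{ac} gives $|y-x-\delta\nu|^2\ge(1-\eta^2)\delta^2$. Otherwise $|y-x-\delta\nu|\ge r-\delta\ge\delta$.

(c) Let $m$ be the midpoint of $a$ and $b$, and let $p$ be a point of $K$ nearest to $m$. Then $|a-p|$ and $|b-p|$ are at most $|a-b|$. If $p\ne m$, applying \eqref{ac} at $p$ to $a$ and to $b$ gives
\[
|m-p|=(m-p)\cdot\nu(p)\le\eta|a-b| .
\]
Hence $|a-p|$ and $|b-p|$ are at most $\lambda|a-b|$, where $\lambda=\frac12+\eta$. Repeat the construction with the pairs $(a,p)$ and $(p,b)$, and so on. This defines a uniformly continuous map from the dyadic rationals of $[0,1]$ into $K$. Its image lies within distance $\sum_{j\ge1}\lambda^j|a-b|<2|a-b|$ of $a$.
\end{proof}

\begin{prop}\label{prop:elliptic}
There are absolute constants $\gamma\in(0,\frac14]$ and $C_0$ such that the following holds with $\omega(\sigma)=\sigma^\gamma+\sigma$. Let $K$ be almost convex at a scale $r\le c/16$, and let $u\in C^1(\overline\Omega)$ solve \eqref{robin}. Suppose that
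\begin{equation}\label{crude}
|v(x)-v(y)|\le1\quad\text{whenever }d(x,y)\le r .
\end{equation}
Then
\[
|v(x)-v(y)|\le\frac{C_0}{\sqrt{\log(c/r)}}\;\omega\Big(\frac{d(x,y)}r\Big)\quad\text{for all }x,y\in\overline\Omega .
\]
\end{prop}
\begin{proof}
Set $E=1/\log(c/r)$.

\emph{Step 1. The energy at scale $r$.} Testing \eqref{weak} with $\zeta^2/u$ gives
\[
\int_\Omega\zeta^2|\na v|^2=2\int_\Omega\zeta\na\zeta\cdot\na v+\frac1c\int_\Gamma\zeta^2,
\quad\text{hence}\quad
\int_\Omega\zeta^2|\na v|^2\le4\int_\Omega|\na\zeta|^2+\frac2c\int_\Gamma\zeta^2 .
\]
Let $N=(c/r)^{1/4}$. Choose $\zeta=1$ on $B(z,r)$, $\zeta=0$ outside $B(z,Nr)$, and $\zeta$ linear in $\log|x-z|$ in between. By Lemma \ref{lemm:geom}(a) and a covering argument, $\Gamma\cap B(z,Nr)$ has length at most $CN^2r$. Thus, for every $z\in\Rr^2$,
\begin{equation}\label{energy}
\int_{\Omega\cap B(z,r)}|\na v|^2\le\frac{8\pi}{\log N}+\frac{CN^2r}c\le CE .
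\end{equation}

\emph{Step 2. Decay of the energy at the boundary.} Fix $x\in\Gamma$ and write $\nu=\nu(x)$. Let $\rho\le\rho_0=c_0r$, where $c_0<1/10$ is a small constant. For a.e.\ $\rho$ the circle $\p B(x,\rho)$ is transversal to $\Gamma$, and we consider only such $\rho$. Let $S_\rho$ be the component of $\Omega\cap\p B(x,\rho)$ that contains $x+\rho\nu$. It is either the whole circle or a cross-cut of $\Omega$. In both cases $\Omega\setminus S_\rho$ has two components. Let $U_\rho$ be the bounded one.

We claim that $U_\rho\subset\overline{B(x,5\rho)}$. This is clear if $S_\rho$ is the whole circle. Otherwise, join the endpoints of $S_\rho$ by the path of Lemma \ref{lemm:geom}(c). We obtain a closed curve in $\overline{B(x,5\rho)}$ that avoids $\Omega\setminus S_\rho$. Its winding number vanishes on the unbounded component and changes by one across $S_\rho$. It is therefore nonzero on $U_\rho$, which proves the claim.

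The segment $\{x+\delta\nu:\rho<\delta\le r/2\}$ lies in $\Omega\setminus S_\rho$ and leaves $\overline{B(x,5\rho)}$. So it belongs to the unbounded component, and $x+\delta\nu\in U_\rho$ for $0<\delta<\rho$. By connectedness, $U_\rho$ increases with $\rho$, and $S_{\rho'}\subset U_{\rho''}\setminus U_\rho$ whenever $\rho<\rho'<\rho''$. Hence $e(\rho)=\int_{U_\rho}|\na v|^2$ is nondecreasing and
\[
e'(\rho)\ge\int_{S_\rho}|\na v|^2\quad\text{for a.e. }\rho .
\]

The boundary of $U_\rho$ consists of $S_\rho$ and a connected part $J_\rho$ of $\Gamma$ that contains $x$. By Lemma \ref{lemm:geom}(a), $J_\rho$ has length at most $C\rho$. Every point of $\p U_\rho$ is thus within inner distance $C\rho$ of $x$. We fix $c_0$ so that $C\rho_0\le r$. Then \eqref{crude} gives $|v-v(x)|\le1$ on $\p U_\rho$. The maximum principle for $u$ extends this bound to $U_\rho$.

Let $\bar v$ be the mean of $v$ on $S_\rho$. Green's formula gives
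\[
\int_{U_\rho}u|\na v|^2=\int_{U_\rho}\na u\cdot\na v\le\int_{S_\rho}u\,|v-\bar v|\,|\na v|+\frac1c\int_{J_\rho}u\,|v-\bar v| .
\]
We divide by $u(x)$ and apply Poincar\'e's inequality on $S_\rho$. For some $C_1\ge2$, this yields
\[
e(\rho)\le C_1\rho\,e'(\rho)+C_1\rho/c .
\]
Set $2\gamma=1/C_1$. Then $(\rho^{-2\gamma}e)'\ge-\rho^{-2\gamma}/c$ a.e. We integrate, using the monotonicity of $e$, the bound \eqref{energy} and $r/c\le E$. The result is
\begin{equation}\label{morrey}
e(\rho)\le CE(\rho/r)^{2\gamma}.
\end{equation}

\emph{Step 3. A gradient bound.} Suppose that $B(y,2\delta)\subset\Omega$. Harnack's inequality and the mean value property of $\na u$ give
\[
|\na v(y)|\le C\delta^{-1}\|\na v\|_{L^2(B(y,\delta))}.
\]
Let $\delta(y)=\dist(y,K)$. If $\delta(y)\le\rho_0/4$ and $x$ is a nearest point of $\Gamma$, then $y=x+\delta(y)\nu(x)$. Hence $B(y,\delta(y)/2)\subset U_\rho$ for $\rho\ge2\delta(y)$, and we use \eqref{morrey}. If $\delta(y)>\rho_0/4$, we use \eqref{energy}. In both cases
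\begin{equation}\label{grad}
|\na v(y)|\le C\sqrt E\;r^{-\gamma}\min\{\delta(y),r\}^{\gamma-1}.
\end{equation}

\emph{Step 4. Integration along paths.} By subdividing paths, it suffices to prove that
\[
|v(x)-v(y)|\le C\sqrt E(\ell/r)^\gamma
\]
when $x$ and $y$ are joined by a path in $\overline\Omega$ of length $\ell\le r/100$. If $\delta(x)\ge2\ell$, this follows directly from \eqref{grad}.

Otherwise $\delta(z)\le3\ell$ at every point $z$ of the path. For each point $p\in\Gamma$ nearest to $z$, set $z^*=p+3\ell\nu(p)$. By Lemma \ref{lemm:geom}(b) and \eqref{grad},
\[
z^*\in W:=\{\delta\ge\ell\}\cap\overline{B(x,4\ell)},\qquad|v(z)-v(z^*)|\le C\sqrt E(\ell/r)^\gamma .
\]
If $p$ and $p'$ are both nearest to $z$, then $p'-p=\delta(z)(\nu(p)-\nu(p'))$. Inequality \eqref{ac} then gives $|\nu(p)-\nu(p')|\le2\eta$. So the possible values of $z^*$ form a set of diameter at most $6\eta\ell$, and the set-valued map $z\mapsto z^*$ has closed graph.

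By compactness, $x^*$ and $y^*$ are joined by a finite chain in $W$ with steps of length at most $\ell/2$. In a shortest such chain, the points with even index are $\ell/2$-separated. The number of steps is therefore bounded by an absolute constant. Each step lies in $\{\delta\ge\ell/2\}$, and \eqref{grad} completes the proof.
\end{proof}

\section{Uniform estimates for contracting bubbles}\label{sec:uniform}

The following lemma turns a family of nearly tangent exterior discs into almost convexity. It is related to the one-sided regularity of fronts with H\"older speed proved in \cite{CLM}.

\begin{lemm}\label{lemm:discs}
Let $\gamma\in(0,\frac14]$, $\eps\in(0,1]$, and let $F\subset\Rr^2$ be closed. Suppose that $P:[0,\sigma_1]\to\Rr^2$ is $1$-Lipschitz, that $P(0)=x\in F$, and that
\[
\dist(P(\sigma),F)\ge\big(1-\eps(\sigma/\sigma_1)^\gamma\big)\sigma\quad\text{for }0<\sigma\le\sigma_1 .
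\]
Then $n=P'(0)$ exists and is a unit vector. For $y\in F$ and any $\eta'\in(0,1)$,
\begin{align}
(y-x)\cdot n&\le\big(\eta'/2+\eps/\eta'+C_\gamma\sqrt\eps\big)|y-x|&&\text{if }|y-x|\le\eta'\sigma_1,\label{discs1}\\
(y-x)\cdot n&\le C_\gamma\sigma_1^{-\gamma/4}|y-x|^{1+\gamma/4}&&\text{if }|y-x|\le\sigma_1.\label{discs2}
\end{align}
\end{lemm}
\begin{proof}
Let $\delta=\delta(\sigma)=\eps(\sigma/\sigma_1)^\gamma$ and $e(\sigma)=(P(\sigma)-x)/\sigma$. Then $1-\delta\le|e(\sigma)|\le1$. The vector $e(\sigma)$ is the average of $e(\sigma/2)$ and another vector of length at most one. The parallelogram law therefore gives $|e(\sigma)-e(\sigma/2)|\le\sqrt{2\delta}$.

The same argument with unequal weights gives $|e(\sigma)-e(\sigma')|\le2\sqrt\delta$ for $\sigma/2\le\sigma'\le\sigma$. Summing over dyadic scales, we find that $e(\sigma)$ converges to a unit vector $n$ and that $|e(\sigma)-n|\le C_\gamma\sqrt\delta$.

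Let $y\in F$ and $m=|y-x|$. Squaring $|y-x-\sigma e(\sigma)|\ge(1-\delta)\sigma$ yields
\[
(y-x)\cdot n\le\frac{m^2}{2\sigma}+\delta\sigma+C_\gamma\sqrt\delta\,m .
\]
The choice $\sigma=m/\eta'$ gives \eqref{discs1}. The choice $\sigma=\sigma_1(m/\sigma_1)^{1-\gamma/2}$ gives \eqref{discs2}.
\end{proof}

Since $\Gamma(0)$ is $C^2$, there is $r_0>0$ such that $\dist(x+\sigma\nu(x),K(0))=\sigma$ for all $x\in\Gamma(0)$ and $0\le\sigma\le r_0$. From now on $\gamma$ and $\omega$ are those of Proposition \ref{prop:elliptic}. For $r>0$ we define
\[
M(t)=\sup_{x\ne y\in\overline{\Omega(t)}}\frac{|v(x,t)-v(y,t)|}{\omega(d_t(x,y)/r)} .
\]

The function $M$ is finite and continuous on $[0,T)$. Indeed, for $t'$ near $t$, the domains $\Omega(t)$ and $\Omega(t')$ are related by diffeomorphisms that tend to the identity in $C^1$ and equal the identity far away. After this identification, $d_{t'}/d_t\to1$ uniformly. Also $v(\cdot,t')\to v(\cdot,t)$ uniformly, by the continuity of $V$ and the maximum principle. The functions $v(\cdot,t')$ are bounded in $C^{1/2}$ on bounded sets, so they converge in $C^\gamma$ there. Outside a large disc their gradients converge uniformly.

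\begin{prop}\label{prop:bootstrap}
There are absolute constants $\eps_0,\delta_0>0$ with the following property. Suppose that $r\le r_0/100$, $r\le\delta_0c$ and $r\|\na v(\cdot,0)\|_{L^\infty}<\eps_0$. Then, for all $t\in[0,T)$, the set $K(t)$ is almost convex at scale $r$, and
\begin{equation}\label{Mbound}
M(t)\le\frac{C_0}{\sqrt{\log(c/r)}} .
\end{equation}
Moreover, $(y-x)\cdot\nu(x)\le Cr^{-\gamma/4}|y-x|^{1+\gamma/4}$ for all $x\in\Gamma(t)$ and $y\in K(t)$.
\end{prop}
\begin{proof}
Since $\omega(\sigma)\ge\sigma$, we have $M(0)<\eps_0$. Suppose that $M\le\eps_0$ on $[0,t]$.

Fix $x\in\Gamma(t)$ and a normal trajectory $X$ with $X(t)=x$. Let $\sigma_0=\int_0^tV(X(t'),t')\,dt'$ be its length up to time $t$. Let $P$ be the unit speed curve that starts at $x$, follows $X$ backward to $X(0)$, and then continues along the ray with direction $\nu(X(0))$. Note that $P'(0)=\nu(x)$.

Fix $\sigma\le\sigma_1:=100r$ and put $z=P(\sigma)$. If $\sigma\le\sigma_0$, let $t_\sigma$ be the time at which $X(t_\sigma)=z$. If $\sigma>\sigma_0$, let $t_\sigma=0$; in this case $\dist(z,K(0))=\sigma-\sigma_0$.

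Let $t_\sigma<t'\le t$, and let $y$ be a point of $\Gamma(t')$ nearest to $z$. The segment from $y$ to $z$ lies in $\overline{\Omega(t')}$, and so does the part of $P$ between $z$ and $X(t')$. Each has length at most $\sigma$. Hence $d_{t'}(y,X(t'))\le2\sigma$, and
\[
V(y,t')\ge e^{-\eps_0\omega(2\sigma/r)}\,V(X(t'),t').
\]
Integrating \eqref{distder} from $t_\sigma$ to $t$, we obtain in both cases
\[
\dist(P(\sigma),K(t))\ge e^{-\eps_0\omega(2\sigma/r)}\sigma\ge\big(1-C\eps_0(\sigma/\sigma_1)^\gamma\big)\sigma .
\]

We apply Lemma \ref{lemm:discs} with $\eta'=\eta$. If $\eps_0$ is small enough, \eqref{discs1} shows that $K(t)$ is almost convex at scale $r$. Inequality \eqref{discs2} gives the last assertion of the proposition, which is trivial for $|y-x|>\sigma_1$.

We may assume that $\eps_0\le\frac12$, so that \eqref{crude} holds. By Proposition \ref{prop:length}, or by the smoothness of $\Gamma(0)$ when $t=0$, we have $u\in C^1(\overline{\Omega(t)})$. Proposition \ref{prop:elliptic} now gives \eqref{Mbound}. For $\delta_0$ small, this implies $M(t)\le\eps_0/2$. Since $M$ is continuous, it never reaches $\eps_0$, and the conclusions hold on all of $[0,T)$.
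\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:uniform}]
The hypotheses of Proposition \ref{prop:bootstrap} hold for some $r$ depending only on $\Gamma(0)$ and $c$. This gives \eqref{onesided}. Lemma \ref{lemm:geom}(a) and a covering argument give $L(t)\le C\diam K(t)$. In particular, $L$ is bounded. Since $d_t\le d_{\Gamma(t)}\le L(t)$ on $\Gamma(t)$, the estimate \eqref{holderV} follows from \eqref{Mbound}.
\end{proof}

\section{The isoperimetric deficit}\label{sec:deficit}

For a $C^1$ Jordan curve $\Gamma$, let $z_0$ be its center of mass with respect to arclength, and set
\[
R=\frac L{2\pi},\qquad D=L^2-4\pi A,\qquad q(x)=x-z_0-R\nu(x).
\]
Norms in this section are those of $L^2(\Gamma)$. As in Hurwitz's proof of the isoperimetric inequality \cite{Hur}, Wirtinger's inequality and the identity $\int_\Gamma(x-z_0)\cdot\nu\,ds=2A$ give
\begin{equation}\label{hurwitz}
\|q\|^2\le2R^2L-4RA=RD/\pi .
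\end{equation}
In particular, $D=0$ only for circles.

We call $\Gamma$ \emph{round} if $|q|\le R/2$ on $\Gamma$. Suppose that $\Gamma$ is round, and take $z_0$ as the origin. Then $R/2\le x\cdot\nu\le|x|\le3R/2$, so $\Gamma$ is strictly star-shaped and encloses the origin. Let $\alpha$ be the polar angle of $x$, and let $\vartheta=\theta-\alpha\in(-\frac\pi2,\frac\pi2)$. Then $\alpha_s=x\cdot\nu/|x|^2$ and $x\cdot\tau=q\cdot\tau$. Therefore
\begin{equation}\label{pointwise}
\Big|\log\frac{|x|}R\Big|+|\vartheta|+R\Big|\alpha_s-\frac1R\Big|+\frac{|x\cdot\tau|}R\le C\frac{|q|}R .
\end{equation}

\begin{lemm}\label{lemm:rellich}
If $\Gamma$ is round and of class $C^{1,2/5}$, then
\[
\|u_s\|\le C\Big(\frac1c+\frac1R\Big)\frac{\|q\|}R .
\]
\end{lemm}
\begin{proof}
Let $u_0=\log(|x|/R)+c/R$, which solves \eqref{robin} outside the circle of radius $R$. The function $w=u-u_0$ is bounded and harmonic in $\Omega$, so $\na w=O(|x|^{-2})$. On $\Gamma$ we have
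\[
c\,\p_\nu w-w=g:=\log\frac{|x|}R-c\Big(\alpha_s-\frac1R\Big).
\]
By \eqref{pointwise}, $\|g\|\le C(1+c/R)\|q\|/R$. We multiply the boundary condition by $\p_\nu w$ and use $\int_\Gamma w\,\p_\nu w=-\int_\Omega|\na w|^2\le0$. This gives $c\|\p_\nu w\|\le\|g\|$.

We now use Rellich's identity, as in \cite{JK}. The vector field $x|\na w|^2-2(x\cdot\na w)\na w$ is divergence free. Hence
\[
\int_\Gamma(x\cdot\nu)\big(w_s^2-(\p_\nu w)^2\big)=2\int_\Gamma(x\cdot\tau)\,w_s\,\p_\nu w ,
\]
and so $\|w_s\|\le C\|\p_\nu w\|$. Finally, $|\p_su_0|=|x\cdot\tau|/|x|^2\le C|q|/R^2$.
\end{proof}

\begin{prop}\label{prop:deficit}
Suppose that a $C^1$ solution is round for all $t$ in an interval $I\subset[0,T)$. Then
\[
D(t)\le\exp\Big(C\frac{T_*}{c^2}+C\frac{\sqrt{T_*}}c\Big)D(t')\quad\text{for all }t,t'\in I .
\]
\end{prop}
\begin{proof}
We have $A'=-\int_\Gamma V\,ds$. By \eqref{firstvar}, for a.e.\ $t\in I$,
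\[
D'=-2L\Big(\int_\Gamma V\,d\theta-\frac1R\int_\Gamma V\,ds\Big)
=-2L\Big(\int_\Gamma(V-\bar V)\Big(\alpha_s-\frac1R\Big)ds-\int_\Gamma V_s\,\vartheta\,ds\Big).
\]
In the second equality we used that $\alpha_s-1/R$ has mean zero. By Wirtinger's inequality, $\|V-\bar V\|\le R\|V_s\|$. Since $V=u/c$, the bounds \eqref{pointwise} and \eqref{hurwitz} and Lemma \ref{lemm:rellich} give
\[
|D'|\le C\|V_s\|\,\|q\|\le C\Big(\frac1{c^2}+\frac1{cR}\Big)D .
\]
By the isoperimetric inequality, $R^2\ge A/\pi=2(T_*-t)$. Thus $\int_0^TR^{-1}dt\le\sqrt{2T_*}$. The claim follows from Gr\"onwall's lemma, applied in both directions of time, and the continuity of $D$.
\end{proof}

\section{Proof of Theorem \ref{theo:main}}\label{sec:main}

Suppose that $\bigcap_{t<T}K(t)=\{0\}$. The sets $K(t)$ are compact and nested, so their diameters tend to zero. By Theorem \ref{theo:uniform}, $L(t)\to0$ and
\[
V=(1+o(1))\bar V\quad\text{uniformly on }\Gamma(t)\text{ as }t\to T .
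\]

The origin is interior to every $K(t)$. Let $R_-(t)$ and $R_+(t)$ be the minimum and the maximum of $|x|$ on $\Gamma(t)$. Both tend to zero as $t\to T$. By \eqref{distder}, both have derivative $-(1+o(1))\bar V$. It follows that $\ell(t)=\int_t^T\bar V\,dt'$ is finite and
\[
R_\pm(t)=(1+o(1))\ell(t).
\]

For $x\in\Gamma(t)$, the point $y=R_-\nu(x)$ belongs to $K(t)$. Inserting it in \eqref{onesided}, we obtain
\[
x\cdot\nu(x)\ge R_--C(2R_+)^{1+\gamma/4}=(1-o(1))\ell .
\]
Since $|x|\le(1+o(1))\ell$, this implies $|x-\ell\nu(x)|=o(\ell)$ uniformly on $\Gamma(t)$. Hence $\Gamma(t)/\ell(t)$ is a polar graph that converges in $C^1$ to the unit circle. In particular, $R=(1+o(1))\ell$ and $z_0=o(\ell)$. So $\Gamma(t)$ is round on some interval $[t_2,T)$.

We apply Proposition \ref{prop:deficit} on this interval and let $t'\to T$. Since $D(t')\le L(t')^2\to0$, we conclude that $D=0$ on $[t_2,T)$.

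The set $\{t\in[0,T):D(t)=0\}$ is thus nonempty, and it is closed. It is also open. Indeed, if $D(t)=0$, then $q=0$ at time $t$. The solution is then round at nearby times, and Proposition \ref{prop:deficit} applies there. Therefore $D(0)=0$, and $\Gamma(0)$ is a circle. \qed

\section{Proof of Theorem \ref{theo:corner}}\label{sec:corner}

Let $K_\ell=\{z\in K(0):\dist(z,\Gamma(0))>\ell\}$. The area $|K_\ell|$ is continuous in $\ell$. By the tube formula, $|K_{R_*}|=A(0)-2\pi t_0$.

\subsection{The lifespan of $C^1$ solutions}
Fix $r=r_0/100$. By Lemma \ref{lemm:largec}, Proposition \ref{prop:bootstrap} applies with this $r$ for all large $c$. By Lemma \ref{lemm:geom}(a), $L(t)$ is bounded independently of $c$. Hence \eqref{Mbound} gives
\[
V=(1+o(1))\bar V\quad\text{as }c\to\infty,
\]
uniformly in space and time and over all $C^1$ solutions.

Set $\ell(t)=\int_0^t\bar V\,dt'$. By \eqref{distder}, every $z\in\Gamma(t)$ satisfies
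\begin{equation}\label{parallel}
\dist(z,\Gamma(0))=(1+o(1))\ell(t).
\end{equation}
In particular, $\ell$ is bounded, and $K(t)\supset K_{(1+o(1))\ell(t)}$.

Consider a sequence of solutions with $c_j\to\infty$, and times $t^j$ in their intervals of existence. After passing to a subsequence, $\ell(t^j)\to\ell$. Fix $x\in\Gamma(0)$ and follow a normal trajectory from $x$ up to time $t^j$. Its endpoint $z_j$ satisfies \eqref{parallel} and $|z_j-x|\le(1+o(1))\ell(t^j)$. Any limit point $z\in K(0)$ of the $z_j$ therefore satisfies
\[
|z-x|\le\ell=\dist(z,\Gamma(0)).
\]
Since $x$ is arbitrary, $\ell\le R_*$. It follows that $\liminf A(t^j)\ge|K_{R_*}|$, that is, $\limsup t^j\le t_0$. This proves (i).

Now let $K(0)$ be convex, and suppose that $K_{R_*}$ is empty. Then $R_*$ is the inradius of $K(0)$. The set $Y$ of centers of the largest inscribed discs is convex and has empty interior, so it is a point or a segment. By the definition of $R_*$, we have $K(0)=Y+\overline{B(0,R_*)}$. If $Y$ is a nontrivial segment, the boundary of this set is not $C^2$. Hence $K(0)$ is a disc. For all other convex data $|K_{R_*}|>0$, which means that $t_0<T_*$.

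\subsection{Continuation past the singular time}
We use a fixed point argument for the speed, as in \cite{CLM}. Place the origin at the center of a largest inscribed disc, and let $R_1$ be its radius. Choose $\ell_1<R_1$ with $|K_{\ell_1}|<A(0)-2\pi t_1$. Put
\[
r_1=(R_1-\ell_1)/2,\qquad d_1=\diam K(0).
\]
We use $\ell$ as the time variable, with $d\ell=\bar V\,dt$. The equation becomes
\begin{equation}\label{HJ}
h_\ell+a(\alpha,\ell)\sqrt{1+h_\alpha^2/h^2}=0,
\end{equation}
where $a$ should equal $V/\bar V$. For $\beta\in(0,\frac14]$ and $\eps>0$ to be chosen, let
\[
\mathcal A=\big\{a\in C(\Ss\times[0,\ell_1]):\ \|a(\cdot,\ell)-1\|_{C^\beta}\le\eps\ \text{ for all }\ell\big\}.
\]
This set is closed and convex in the uniform norm, and its smooth elements are dense in it.

\emph{Step 1. The front with prescribed speed.} Let $a\in\mathcal A$ be smooth. Extend it to the plane as a function of the polar angle, and interpolate smoothly to the value $1$ inside $B(0,r_1/2)$. Consider the set of points reachable at time $\ell$ by paths that start outside $\operatorname{int}K(0)$ and satisfy $|X'|\le a(X,\cdot)$. Let $F(\ell)$ be the closure of its complement. For small $\eps$ we have $B(0,r_1)\subset F(\ell)\subset K(0)$.

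Let $x\in\p F(\ell)$, and let $X$ be an admissible path ending at $x$. Parametrize $X$ backward by $\sigma=\int_{\ell'}^\ell a(X,\cdot)$. Continue it from $X(0)$ along an outer normal ray of the convex set $K(0)$. This gives a $1$-Lipschitz curve $P$ with $P(0)=x$.

Set $\eta'=r_1/(4d_1)$ and $\sigma_1=d_1/\eta'$. For $\sigma\le\sigma_1$, consider a disc centered at $P(\sigma)$ whose radius grows at the rate $(1-C\eps\sigma^\beta)\,a(X(\ell'),\ell')$. If $P(\sigma)$ lies on $X$, the disc starts from a point when $X$ passes through $P(\sigma)$. Otherwise it starts at time zero with radius $\dist(P(\sigma),K(0))$. The disc stays within distance $2\sigma$ of $X(\ell')$, so all its points are reachable. Hence
\[
\dist(P(\sigma),F(\ell))\ge(1-C\eps\sigma^\beta)\sigma .
\]

If $\eps$ is small, depending on $\beta$, Lemma \ref{lemm:discs} provides a unit vector $n$ such that
\begin{equation}\label{cone}
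(y-x)\cdot n\le\min\big\{\eta'|y-x|,\ C|y-x|^{1+\beta/4}\big\}\quad\text{for all }y\in F(\ell).
\end{equation}
Taking $y=r_1n$ gives $x\cdot n\ge r_1/2$. So the open cone with vertex $x$, axis $x/|x|$ and half-angle $\eta'$ does not meet $F(\ell)$. Therefore $\p F(\ell)$ is a polar graph $h(\cdot,\ell)$ with $r_1\le h\le d_1$. Its Lipschitz constant is bounded by a number $\Lambda$ that depends only on $r_1$ and $d_1$, and not on $\beta$. Moreover, by \eqref{cone}, for every $\alpha$ there is $p\in\Rr$ such that
\begin{equation}\label{semi}
h(\alpha+\delta,\ell)\le h(\alpha,\ell)+p\delta+C|\delta|^{1+\beta/4}\quad\text{for all }\delta\in\Rr .
\end{equation}

By dynamic programming, $h=h_a$ is the viscosity solution of \eqref{HJ}; see \cite{BCD}. It is uniformly Lipschitz in $\ell$ as well. The comparison principle for Lipschitz solutions gives $\|h_a-h_{a'}\|_\infty\le C\|a-a'\|_\infty$. Hence $a\mapsto h_a$ extends continuously to $\mathcal A$. The extension satisfies the same bounds, and it solves \eqref{HJ} in the viscosity sense and a.e.

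\emph{Step 2. The fixed point.} Let $\mathcal H$ be the set of functions of $\alpha$ that satisfy the bounds of Step 1. It is compact in the uniform norm. By \eqref{semi}, uniform convergence in $\mathcal H$ implies convergence of the derivatives a.e.; see \cite{CS}.

For $h\in\mathcal H$, solve \eqref{robin} outside the corresponding curve and set $\Phi(h)=u/\bar u=V/\bar V$. We now fix $\beta\le\frac14$ to be a H\"older exponent from Lemma \ref{lemm:largec} for these curves. This is not circular, because $\Lambda$ does not depend on $\beta$. We then fix $\eps$ as in Step 1. By Lemma \ref{lemm:largec},
\[
\|\Phi(h)-1\|_{C^\beta}\le C/c\le\eps\quad\text{for large }c .
\]

The map $\Phi:\mathcal H\to C(\Ss)$ is continuous. Indeed, after a bi-Lipschitz change of variables to a fixed domain, the coefficients of \eqref{weak} converge a.e.\ along convergent sequences in $\mathcal H$. The bounds of Lemma \ref{lemm:largec} and uniqueness for \eqref{robin} then give uniform convergence of the boundary values.

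Since $\mathcal H$ is compact, $\Phi$ is uniformly continuous. Thus $a\mapsto\Phi(h_a)$ is a continuous map of $\mathcal A$ into itself with equicontinuous range. By Schauder's theorem it has a fixed point.

The length $L$ is continuous in $\ell$, and we return to the time $t$ through $dt=L\,d\ell/2\pi$. We obtain a Lipschitz solution with $A(t)=A(0)-2\pi t$. Its area at $\ell=\ell_1$ is at most $|K_{(1-\eps)\ell_1}|$. This is less than $A(0)-2\pi t_1$ if $\eps$ was chosen small enough. The solution is therefore defined on $[0,t_1]$.

\emph{Step 3. The corner.} By \eqref{semi}, each $h(\cdot,t)$ has one-sided derivatives at every point, and $h_\alpha(\alpha-,t)\ge h_\alpha(\alpha+,t)$. Strict inequality means that $\Gamma(t)$ has an outward corner.

Suppose that there is no corner for $t\le t_1$. Then the number $p$ in \eqref{semi} is unique and equals $h_\alpha$. Since \eqref{semi} is preserved under limits, $h_\alpha$ is continuous in $(\alpha,t)$. The equation then shows that $h_t$ is continuous. So we have a $C^1$ solution on $[0,t_1)$. For large $c$ this contradicts (i), which completes the proof. \qed

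\appendix
\section{Proof of Proposition \ref{prop:length}}\label{app}

We first gain regularity by applying the usual semiconcavity argument for Hamilton--Jacobi equations \cite{CS} in both directions of time. We then use the commutator estimate of Constantin, E and Titi \cite{CET}. The conclusion is analogous to Dafermos's theorem that continuous solutions of scalar balance laws produce no entropy \cite{Daf}.

\subsection{Regularity}
Near a point of $\Gamma(t_2)$ with $t_2>0$, the interface is the graph of a $C^1$ function $f(\xi,t)$ that satisfies
\[
f_t+b\sqrt{1+f_\xi^2}=0 .
\]
Here $b=V$ is positive and continuous. It is bounded in $C^{4/5}$ in the variable $\xi$, because the curves are locally uniformly $C^1$.

For $|m|<b$ and $p\in\Rr$, the Cauchy--Schwarz inequality gives
\[
pm+\sqrt{b^2-m^2}\le b\sqrt{1+p^2},
\]
with equality when $m=bp/\sqrt{1+p^2}$. Hence every $C^1$ curve $\xi(t)$ with $|\xi'|<b$ satisfies
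\begin{equation}\label{action}
\frac d{dt}f(\xi(t),t)\le-\sqrt{b(\xi(t),t)^2-\xi'(t)^2}.
\end{equation}
Equality holds along solutions of $\xi'=bf_\xi/\sqrt{1+f_\xi^2}$. Let $\xi$ be such a solution with $\xi(t_2)=\xi_2$; it exists by Peano's theorem. Along it, $|\xi'|/b$ stays away from $1$.

For small $\delta>0$, let $\sigma=\delta^{3/5}$ and
\[
\xi_\pm(t)=\xi(t)\pm\delta\big(1-|t-t_2|/\sigma\big),\qquad|t-t_2|\le\sigma .
\]
We integrate \eqref{action} along $\xi_\pm$ over $[t_2-\sigma,t_2]$ and compare with the equality along $\xi$. The terms linear in $\delta/\sigma$ cancel when the two inequalities are added. Thus
\[
f(\xi_2+\delta,t_2)+f(\xi_2-\delta,t_2)-2f(\xi_2,t_2)\le C\sigma\big(\delta^{4/5}+\delta^2/\sigma^2\big)=2C\delta^{7/5}.
\]
Integrating over $[t_2,t_2+\sigma]$ instead gives the lower bound $-2C\delta^{7/5}$. These bounds on second differences imply that $f(\cdot,t_2)\in C^{1,2/5}$, locally uniformly in $t_2$. The Schauder estimates then give $u\in C^{1,2/5}$ up to the boundary.

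\subsection{The first variation of length}
On a short time interval, the curves are strictly star-shaped with respect to a fixed point. Write them as $|x|=e^{f(\alpha,t)}$, and set $G(p)=\sqrt{1+p^2}$ and $b=Ve^{-f}$. Then
\[
f_t=-bG(f_\alpha),\qquad\theta=\alpha-\arctan f_\alpha .
\]

Let a superscript $\eps$ denote mollification in $\alpha$ at scale $\eps$. The smooth curves $|x|=e^{f^\eps}$ have normal angle $\theta_\eps=\alpha-\arctan f^\eps_\alpha$ and inward normal speed
\[
V_\eps=e^{f^\eps}\,\frac{(bG(f_\alpha))^\eps}{G(f^\eps_\alpha)} .
\]
Their lengths satisfy $L_\eps'=-\int V_\eps\,d\theta_\eps$.

Both $b$ and $f_\alpha$ are bounded in $C^{2/5}$. Taylor's formula for the smooth function $(b,p)\mapsto bG(p)$ therefore gives
\[
(bG(f_\alpha))^\eps-b^\eps G(f_\alpha^\eps)=O(\eps^{4/5}).
\]
Also $\p_\alpha\theta_\eps=O(\eps^{-3/5})$. Hence
\[
L_\eps'=-\int e^{f^\eps}b^\eps\,d\theta_\eps+O(\eps^{1/5})
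=-\int e^{f^\eps}b^\eps\,d\alpha-\int\p_\alpha\big(e^{f^\eps}b^\eps\big)\arctan f^\eps_\alpha\,d\alpha+O(\eps^{1/5}).
\]
As $\eps\to0$, we have $f^\eps\to f$ and $e^{f^\eps}b^\eps\to V$ in $C^1(\Ss)$, uniformly in time. Integrating in time and passing to the limit, we obtain \eqref{firstvar}. \qed

\end{document}
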